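# Spin-induced scalarization near the critical spin: entropy deficit and black holes with hair at one pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct analytically the spin-induced scalarized black holes of Einstein-scalar-Gauss-Bonnet theory near the critical spin $j=1/2$, with full backreaction. Besides the known even and odd families there is a third one, which breaks equatorial symmetry and carries its hair at a single pole of the horizon. We compute the entropy of all three at small amplitude. It is strictly lower than that of the Kerr black hole with the same mass and angular momentum, and the branches leave the threshold toward weaker coupling. This holds for the quadratic coupling and for every even analytic coupling with the same quadratic term. The entropic preference found numerically at higher spin is therefore reversed near $j=1/2$.

***Introduction.*** When a scalar perturbation of a compact object turns tachyonic, a hairy solution can branch off the general relativistic one. This spontaneous scalarization was discovered for neutron stars [1], and later for black holes (BHs) in Einstein-scalar-Gauss-Bonnet (EsGB) theories [2]. We consider the action

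$$
\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-\tfrac12(\partial\phi)^2+\eta F(\phi)\,\mathcal G\Big],\qquad F=\tfrac18\phi^2+b\phi^4+\dots, \tag{1}
$$

where $\mathcal G$ is the Gauss-Bonnet invariant, $F$ is even and analytic near zero, and $\eta<0$. The scalar is tachyonic only where $\mathcal G<0$, which outside a Kerr horizon requires $j=J/M^2>1/2$ [3,4].

Berti, Collodel, Kleihaus and Kunz [5] constructed the resulting BHs numerically for $F=\phi^2/8$. They found an even and an odd family, with domains of existence bounded by the Kerr thresholds, and concluded that both have more entropy than Kerr. Herdeiro *et al.* [6] reached the same conclusion for an exponential coupling. Later studies added a Ricci coupling [7] or removed the tachyonic term [8]. For a cubic coupling, spin-induced solutions occur on both sides of the Kerr entropy [8].

These nonlinear studies are numerical and do not reach the limit $j\to1/2$, where the threshold coupling diverges. For example, the existence line of Ref. [6] stops at $j\simeq0.55$. To our knowledge only the linear problem has been treated in this limit, by Hod [4,9].

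Here we solve the nonlinear problem near that limit. Define

$$
\Sigma_0=2+\sqrt3,\qquad q=\sqrt{2\sqrt3-3},\qquad B=\frac{1-q}{1+q},
$$

$$
p=\tfrac34B^2(1-B^2)^2\int_{-1}^1\frac{(1-c^2)^2\,dc}{(1+Bc)^5}=\tfrac45B^2+\tfrac4{35}B^4+\dots\simeq0.0289 . \tag{2}
$$

Let $\eta_\pm(M,J)$ be the first even and odd thresholds of Kerr. Let $\phi_N,\phi_S$ be the values of the scalar at the poles of the horizon, and $S$ the Wald entropy.

**Theorem.** *Fix $F$. There are $\delta_0>0$ and $n$ such that the following holds for every Kerr BH with $j=\frac12+\delta$, $0<\delta<\delta_0$. The terms $o(1)$ vanish as $\delta\to0$, uniformly along the branches.*

*(i) The difference $(|\eta_-|-|\eta_+|)/M^2$ is positive and smaller than any power of $\delta$, and*

$$
\delta=(C_1+o(1))\frac{M}{\sqrt{|\eta_\pm|}},\qquad C_1=\frac{(1+q)\Sigma_0}{4\sqrt3}\simeq0.9056 . \tag{3}
$$

*(ii) There are three branches of regular, stationary, axisymmetric, asymptotically flat scalarized BHs with the temperature and horizon angular velocity of this Kerr BH. They extend at least to amplitudes of order $\delta^n$. The even and odd branches start at $\eta_+$ and $\eta_-$. The third, mixed branch has $|\phi_N|\neq|\phi_S|$. It leaves the even branch at an amplitude smaller than any power of $\delta$, and at much larger amplitudes $|\phi_S|\ll|\phi_N|$.*

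*(iii) On all three branches,*

$$
S-S_{\rm Kerr}(M,J)=-(C_2+o(1))\frac{|\eta|^{3/2}}{M}\big(\phi_N^4+\phi_S^4\big),\qquad C_2=\frac{\pi p(1+q)}{128\,q\,\Sigma_0}\simeq4.69\times10^{-4}. \tag{4}
$$

*(iv) On the even and mixed branches,*

$$
\frac{\eta}{\eta_+(M,J)}=1-(C_3+o(1))\frac{\eta^2}{M^4}\big(\phi_N^2-\phi_N\phi_S+\phi_S^2\big),\qquad C_3=\frac{3p}{2\Sigma_0^3}\simeq8.34\times10^{-4}. \tag{5}
$$

*On the odd branch the same holds with $\eta_-$ in place of $\eta_+$ and $\phi_N^2$ in the last bracket.*

By scaling, varying $\eta$ along a branch is equivalent to varying the size of the BH in a fixed theory. The main new results are the mixed branch and parts (iii) and (iv). Part (i) is a tool, and its scaling should be compared with Hod's large-coupling analysis [9].

Several of our methods are borrowed. We use the DeTurck gauge [10] and the harmonic approximation for deep wells [11]. The symmetry breaking follows the mechanism known for double-well nonlinear Schrödinger equations [12]. Rigorous bifurcation from Kerr goes back to work on the Einstein-Klein-Gordon system [13].

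***General framework.*** Put $\lambda=-\eta/4$. The field equations are

$$
G_{\mu\nu}=T_{\mu\nu},\qquad -\Box\phi+4\lambda F'(\phi)\,\mathcal G=0 . \tag{6}
$$

The effective stress tensor $T_{\mu\nu}$, given in Ref. [5], is conserved whenever the scalar equation holds. On a Ricci-flat metric its quadratic part is $T^{(2)}(\phi,\phi)$, where

$$
T^{(2)}_{\mu\nu}(\phi,\psi)=\tfrac12\partial_{(\mu}\phi\,\partial_{\nu)}\psi-\tfrac14g_{\mu\nu}\,\partial\phi\!\cdot\!\partial\psi+2\lambda R_{\mu\rho\nu\sigma}\nabla^\rho\nabla^\sigma(\phi\psi). \tag{7}
$$

With $\langle T,h\rangle=\int T^{\mu\nu}h_{\mu\nu}$, a variation $h$ of such a metric gives

$$
\delta_h\!\int\!\sqrt g\,\big(\partial\phi\!\cdot\!\partial\psi+\lambda\,\mathcal G\,\phi\psi\big)=-2\langle T^{(2)}(\phi,\psi),h\rangle . \tag{8}
$$

We take a Kerr background of unit mass, so that $a=j$. Set $t=-i\tau$ and $\tilde\varphi=\varphi-\Omega_Ht$, and give $\tau$ the period $\beta=1/T_H$. Then

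$$
g_0=N^2d\tau^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\varpi^2(d\tilde\varphi-iw\,d\tau)^2 . \tag{9}
$$

Here $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=(r-r_+)(r-r_-)$, and $w$ is $\Omega_H$ minus the frame-dragging frequency. Since $w$ vanishes at $r_+$, $g_0$ is a smooth complex metric on $\mathbb R^2\times S^2$. Integrals are taken over this manifold, on which the poles of the horizon are two points.

Dropping $w$ gives a Riemannian metric $\hat g$ with the same volume form. We identify the natural orthonormal frames of the two metrics and measure all tensors with $\hat g$. The structure equations of the frames differ only by the term $-i\varpi\,dw\wedge d\tau$, which defines a smooth tensor of size $O(r^{-3})$. Hence the two connections differ by such a tensor when they act on fields invariant under $\partial_\tau$ and $\partial_{\tilde\varphi}$. On these fields the wave operators of $g_0$ are elliptic.

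Call a field *admissible* if it has this invariance, is even under $(\tau,\tilde\varphi)\to(-\tau,-\tilde\varphi)$, and is real in Lorentzian signature. An admissible metric near $g_0$ continues to a stationary, axisymmetric BH with regular axis and horizon, and with the same $T_H$ and $\Omega_H$. We impose no equatorial symmetry.

Let $H^m_\gamma$ be the space of admissible fields with

$$
\sum_{i\le m}\int r^{2(i-\gamma)-3}|\hat\nabla^ih|^2<\infty .
$$

We fix a large $m$, which can be chosen to give any desired finite differentiability. Write $H^1=H^1_{-1/2}$, and $H^{-1}$ for its dual.

The asymptotic region is $\mathbb R^3\times S^1$, so the standard weighted theory applies [14]. The wave operators are Fredholm from $H^{m+2}_\gamma$ to $H^m_{\gamma-2}$ for noninteger $\gamma$. Their index is zero for $\gamma=-1/2$, and also as maps $H^1\to H^{-1}$. Homogeneous solutions have asymptotic expansions led by flat harmonic functions.

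We also use the linearized uniqueness of subextremal Kerr [15]. It states that a stationary linearized vacuum solution of weight $-1/2$, smooth across the future horizon, is a variation of the Kerr parameters plus $\mathcal L_\xi g_0$. The vector $\xi$ is stationary, smooth at the horizon, and of weight $1/2$.

The function $(r-1)\cos\theta$ is harmonic on Kerr. Let $\zeta$ be its gradient and $Z=\nabla\zeta\ne0$. The traceless tensor $Z$ represents a translation along the axis. Fix a smooth, admissible, compactly supported symmetric tensor $W$, odd under $\theta\to\pi-\theta$, with $\langle W,Z\rangle\neq0$. Let $\Delta_L$ be the Lichnerowicz operator.

**Lemma 1.** *On admissible one-forms, $\Box$ has no kernel at weight $-1/2$. The operator*

$$
\mathbb L(h,\alpha)=\big(\tfrac12\Delta_Lh-\alpha W,\ \langle W,h\rangle\big),\qquad\alpha\in\mathbb R,
$$

*is invertible from $H^{m+2}_{-1/2}\oplus\mathbb R$ to $H^m_{-5/2}\oplus\mathbb R$, and from $H^1\oplus\mathbb R$ to $H^{-1}\oplus\mathbb R$, uniformly for $j$ near $1/2$.*

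*Proof.* An admissible one-form has only $r$ and $\theta$ components. If $\Box\xi=0$ at weight $-1/2$, Ricci flatness gives $\int(|d\xi|^2+|\nabla\!\cdot\xi|^2)=0$. Both terms are nonnegative, because they involve only the $(r,\theta)$ block of the metric. So $\xi$ is the gradient of a harmonic function of sublinear growth, and it vanishes. At weight $1/2$ a solution tends to a constant vector, which must point along the axis. It is therefore a multiple of $\zeta$.

Now let $\Delta_Lh=0$. By the Bianchi identity, $\Box$ annihilates the one-form $\nabla^\mu h_{\mu\nu}-\frac12\nabla_\nu\operatorname{tr}h$, which thus vanishes. So $h$ solves the linearized vacuum equations. By ellipticity it is analytic and continues through the Lorentzian horizon. The uniqueness theorem applies, and by averaging we may take $\xi$ axisymmetric.

Neither $h$ nor $\mathcal L_\xi g_0$ changes $T_H$ or $\Omega_H$. With $x=a/r_+$, Kerr has $2\pi T_H=(1-x^2)/4M$ and $\Omega_H=x/2M$, and this map has nonzero Jacobian. The variation of the Kerr parameters is therefore zero, and $h=\mathcal L_\xi g_0$.

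The part of $\xi$ along the Killing fields contributes only terms odd under $(t,\varphi)\to(-t,-\varphi)$, so it can be dropped. Contracting $h$ twice with the horizon generator gives zero at $r_+$, which forces $\xi^r=0$ there. Thus $\xi$ is smooth on $\mathbb R^2\times S^2$ and admissible. The gauge condition gives $\Box\xi=0$, so $h$ is a multiple of $Z$.

The operator $\Delta_L$ has index zero and is symmetric for $\langle\cdot,\cdot\rangle$. Its range is therefore the annihilator of $Z$, and $\mathbb L$ is invertible. Uniformity follows from continuity in $j$. ∎

Finally, we need the first law with a variable coupling [16]. The on-shell Euclidean action equals $\beta(M-\Omega_HJ)-S$. Along a family of solutions with fixed $\beta$ and $\Omega_H$, it varies only through its explicit dependence on $\lambda$. Hence

$$
dS=\beta\,(dM-\Omega_H\,dJ)-\frac{d\lambda}{4\pi}\int F(\phi)\,\mathcal G . \tag{10}
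$$

***Analytical results.*** We set $\ell=\sqrt\delta$. The symbol $\lesssim$ hides constants independent of $\delta$, and $\mathcal P$ denotes any quantity bounded by a fixed power of $1/\delta$.

*Threshold clouds.* On Kerr, $\mathcal G=48\,\mathrm{Re}\,\Psi^2$ with $\Psi=(r-ia\cos\theta)^{-3}$. Equivalently,

$$
\mathcal G=48\,\Sigma^{-3}\cos6\vartheta,\qquad\tan\vartheta=\frac{a\cos\theta}{r}.
$$

At the north pole $\sin2\vartheta=j$. For $j=1/2$ we have there $\vartheta=\pi/12$ and $\Sigma=\Sigma_0$, while $(r_+-r_-)/2r_+=q^2$.

Near this pole introduce $x=(y,z)\in\mathbb R^2\times\mathbb R^2$, with polar angles $2\pi\tau/\beta$ and $\tilde\varphi$, and with

$$
|y|^2=\frac{4\Sigma_{\rm pole}(r-r_+)}{r_+-r_-},\qquad |z|^2=\Sigma_{\rm pole}\,\theta^2 .
$$

The metric is Euclidean at $x=0$. To leading order, $\vartheta=\pi/12+\delta/\sqrt3-(q^2|y|^2+|z|^2)/8\Sigma_0$, so

$$
\mathcal G=-\frac{96\sqrt3}{\Sigma_0^3}\,\delta+\frac{36}{\Sigma_0^4}\big(q^2|y|^2+|z|^2\big)+O(\delta^2+|x|^4). \tag{11}
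$$

Outside fixed neighborhoods of the poles, $\mathcal G\gtrsim r^{-6}$.

Let $\lambda_\pm$ be the lowest positive eigenvalues of $(-\Box+\lambda\mathcal G)u=0$ among even and odd functions. Normalize the eigenfunctions $u_\pm$ to 1 at the north pole. The ground state of the oscillator defined by Eq. (11) is

$$
U=e^{-(\omega_1|y|^2+\omega_2|z|^2)/2},\qquad\omega_2=\frac{6\sqrt\lambda}{\Sigma_0^2},\qquad\omega_1=q\,\omega_2 . \tag{12}
$$

**Lemma 2.** *As $\delta\to0$:*

*(a) $\sqrt{\lambda_\pm}\,\delta\to(1+q)\Sigma_0/8\sqrt3$, and $|d\lambda_\pm/dj|\lesssim\ell^{-6}$.*

*(b) After rescaling $x$ by $\ell$, $u_\pm$ converges to $U$ smoothly on compact sets. Outside the balls of radius $L\ell$ about the poles, $\sup|u_\pm|$ and $\ell^{-2}\int|\nabla u_\pm|^2$ have upper limits that vanish as $L\to\infty$.*

*(c) All other positive eigenvalues exceed $(1+c_0)\lambda_+$ for a fixed $c_0>0$. The difference $\lambda_--\lambda_+$ is positive and smaller than any power of $\delta$.*

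*Proof.* Since $\mathcal G=O(r^{-6})$, the eigenvalue problem is compact on $H^1$, and

$$
\frac1{\lambda_\pm}=\max\frac{-\int\mathcal Gu^2}{\int|\nabla u|^2}
$$

in each parity class. Test functions of width $\ell$ give $\lambda_\pm\lesssim\ell^{-4}$.

Take any eigenfunction of definite parity with $0<\lambda\lesssim\ell^{-4}$, normalized by $\int|\nabla u|^2=\ell^2$. The set where $\mathcal G<0$ lies within $O(\ell)$ of the poles, and $|\mathcal G|\lesssim\ell^2$ on it. By the Sobolev inequality, $\int u^2\lesssim\ell^4$ over balls of that size. Therefore

$$
\ell^2+\lambda\int_{\mathcal G>0}\mathcal Gu^2=\lambda\int_{\mathcal G<0}|\mathcal G|u^2\lesssim\lambda\ell^6 .
$$

It follows that $\lambda\ell^4$ is bounded below and that $\int r^{-6}u^2\lesssim\ell^4$. The rescaled functions have bounded gradient norm and second moment, and their $L^2$ norm on a fixed ball is bounded below. By elliptic estimates, a subsequence converges smoothly on compact sets to a nonzero $L^2$ eigenfunction of the oscillator.

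The maximizers $u_\pm$ have one sign in the northern half, so their limit is the ground state. Its eigenvalue condition is $2\omega_1+2\omega_2=96\sqrt3\,\lambda\delta/\Sigma_0^3$, which gives the limit in (a). A change $dj$ alters $\int\mathcal Gu^2\asymp-\ell^6$ by $O(\ell^4)\,dj$, and $\int|\nabla u|^2$ by $O(\ell^2)\,dj$. This gives the derivative bound.

Outside the balls of radius $L\ell$ we have $\mathcal G>0$ for large $L$. The maximum principle and an integration by parts bound the two quantities in (b) by values on the boundary spheres. These converge to Gaussian tails, proving (b).

Suppose a second eigenvalue of the same parity had $\lambda/\lambda_\pm\to1$. Its eigenfunction would also converge to a multiple of $U$, contradicting $\int\nabla u\cdot\nabla u_\pm=0$. This proves the gap. The unrestricted maximizer is positive and unique, hence even, so $\lambda_->\lambda_+$.

For any compactly supported cutoff $\chi$,

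$$
\int\big(|\nabla(\chi u_+)|^2+\lambda_+\mathcal G\chi^2u_+^2\big)=\int|\nabla\chi|^2u_+^2 .
$$

Apply this to nested cutoffs supported away from the poles. Each step gains a factor $1/\lambda_+$, so $\int u_+^2$ is smaller than any power of $\delta$ on compact sets avoiding the poles. Now choose $\chi$ odd, with $|\chi|\le1$ and $\chi=\pm1$ near the poles. Using $\chi u_+$ as an odd test function bounds $\lambda_--\lambda_+$. ∎

This proves part (i). As a check, Ref. [6] tabulates the threshold spins $0.556$ and $0.601$ at $M/\sqrt{|\eta|}=0.061$ and $0.109$. Equation (3) gives $0.555$ and $0.599$.

Lemma 2 also gives $\int|\nabla u_\pm|^2=-\lambda_\pm\int\mathcal Gu_\pm^2=D\,(1+o(1))$, where

$$
D=2\int_{\mathbb R^4}|\nabla U|^2=4\int_{\mathbb R^4}|\nabla U^2|^2=\frac{\pi^2(1+q)\Sigma_0^2}{3q\sqrt\lambda}. \tag{13}
$$

*Backreaction.* Let $\phi_1=A_+u_++A_-u_-$. Its pole values are $A_N=A_++A_-$ and $A_S=A_+-A_-$. At $\lambda=\lambda_+$, define the second-order metric $h_2$ by

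$$
\mathbb L(h_2,\alpha_2)=\big(T^{(2)}-\tfrac12g_0\operatorname{tr}T^{(2)},\,0\big),\qquad T^{(2)}=T^{(2)}(\phi_1,\phi_1).
$$

**Lemma 3.** *Let $K=24p\lambda_+^2/\Sigma_0^3$. Then*

$$
2\langle T^{(2)}(\phi_1,u_\pm),h_2\rangle=\tfrac12KD\,\big[A_N^3\pm A_S^3+o(1)|A|^3\big]. \tag{14}
$$

*Moreover, for fixed $A$, $\ell^3h_2$ tends weakly to zero in $H^1$.*

*Proof.* Take $|A|=1$. Interior estimates on balls of radius $r/\sqrt\lambda$ give $|\nabla u_\pm|\lesssim\sqrt\lambda/r$. For any $h\in H^1$, the first two terms of Eq. (7) thus contribute at most

$$
\|r\nabla u\|_\infty\,\|\nabla u\|_2\,\|h/r\|_2\lesssim\ell^{-1}\|h\|_{H^1}
$$

to $\langle T^{(2)},h\rangle$. The last term is traceless. Since the Riemann tensor of Kerr is divergence free, its contribution is

$$
-2\lambda\int R^{\mu\rho\nu\sigma}\,\nabla_\sigma(\phi\psi)\,\nabla_\rho h_{\mu\nu}. \tag{15}
$$

This is $O(\lambda\ell)\|h\|_{H^1}$, with $\lambda\ell\asymp\ell^{-3}$. So the first two terms are negligible, and Lemma 1 gives $\|h_2\|_{H^1}+|\alpha_2|\lesssim\ell^{-3}$.

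Against a fixed smooth test tensor, a second integration by parts shows that Eq. (15) is $O(\lambda\ell^4)=O(1)$. Hence $\ell^3T^{(2)}$ tends weakly to zero, and so does $\ell^3h_2$.

Near a pole $P$, rescale $x$ by $\ell$ and divide $h_2$ by $\lambda$. The result is bounded in $L^4$, with gradient bounded in $L^2$. The lower-order terms of $\Delta_L$ and the term $\alpha_2W$ disappear in the limit. Every weak limit is therefore the unique finite-energy solution on $\mathbb R^4$ of the flat equation, which in unscaled variables reads

$$
-\tfrac12\partial^2h_{\mu\nu}=2\lambda A_P^2\,R_{\mu\rho\nu\sigma}(P)\,\partial^\rho\partial^\sigma U^2 .
$$

By Lemma 2(b), the region outside the balls of radius $L\ell$ contributes to Eq. (15) a vanishing fraction of $\lambda^2\ell^2$ as $L\to\infty$. We may thus pass to the limit. After a Fourier transform, each pole contributes to $\langle T^{(2)}(\phi_1,u_\pm),h_2\rangle$ the amount

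$$
A_P^3\,u_\pm(P)\;8\lambda^2\int\frac{d^4k}{(2\pi)^4}\,\frac{E_{\mu\nu}E^{\mu\nu}}{k^2}\,\big|\widehat{U^2}\big|^2,\qquad E_{\mu\nu}=R_{\mu\rho\nu\sigma}(P)\,k^\rho k^\sigma . \tag{16}
$$

Write $\Psi=\Psi_E+i\Psi_B$ at the pole. Let the indices $0,1$ span the $y$ plane and $2,3$ the $z$ plane. Up to orientation, the independent nonzero curvature components are

$$
R_{0101}=R_{2323}=2\Psi_E,\qquad R_{0202}=R_{0303}=R_{1212}=R_{1313}=-\Psi_E,
$$

$$
R_{0123}=2i\Psi_B,\qquad R_{0231}=R_{0312}=-i\Psi_B .
$$

Rotations in the two planes bring $k$ to the form $k_ye_1+k_ze_2$. Then

$$
E_{00}=\Psi_E(2k_y^2-k_z^2),\qquad E_{33}=\Psi_E(2k_z^2-k_y^2),\qquad E_{03}=-3i\Psi_Bk_yk_z .
$$

The $(1,2)$ block has eigenvalues $0$ and $-\Psi_Ek^2$. Summing the squares gives

$$
E_{\mu\nu}E^{\mu\nu}=6\Psi_E^2\,(k_y^4-k_y^2k_z^2+k_z^4)-18\Psi_B^2\,k_y^2k_z^2=k^4\Big[\frac{\mathcal G}{16}+3|\Psi|^2P_2(c)\Big], \tag{17}
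$$

where $c=(k_y^2-k_z^2)/k^2$ and $P_2$ is the Legendre polynomial. At $j=1/2$ we have $\mathcal G=0$ and $|\Psi|^2=\Sigma_0^{-3}$.

Up to a constant, the measure is $k^3\,dk\,dc$ with $-1\le c\le1$. Also

$$
\big|\widehat{U^2}\big|^2\propto\exp\Big(-\frac{k_y^2}{2\omega_1}-\frac{k_z^2}{2\omega_2}\Big)=\exp\big[-\text{const}\cdot k^2(1+Bc)\big].
$$

The average of $P_2$ with weight $k^2|\widehat{U^2}|^2$ is therefore

$$
\frac{\int_{-1}^1P_2(c)\,(1+Bc)^{-3}\,dc}{\int_{-1}^1(1+Bc)^{-3}\,dc}=p .
$$

To obtain Eq. (2), we used $P_2=\frac18\frac{d^2}{dc^2}(1-c^2)^2$ and integrated by parts twice. The denominator equals $2/(1-B^2)^2$.

By Eq. (13), expression (16) equals $A_P^3u_\pm(P)\,KD/4$. Adding the two poles gives Eq. (14). ∎

The sign in the theorem comes from $p>0$. An isotropic cloud would give $p=0$, but the Kerr well is anisotropic, since $q\ne1$.

*The three branches.* Write $g=g_0+h$ and $\phi=\phi_1+v$, with $\int\mathcal G\,u_\pm v=0$ on the background. Let $\xi^\mu=g^{\rho\sigma}(\Gamma-\Gamma_0)^\mu_{\rho\sigma}$. We first solve

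$$
R_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)}-T_{\mu\nu}+\tfrac12g_{\mu\nu}\operatorname{tr}T=\alpha W_{\mu\nu},\qquad\langle W,h\rangle=0, \tag{18}
$$

$$
\sqrt{g/g_0}\,\big[-\Box_g\phi+4\lambda F'(\phi)\,\mathcal G_g\big]\in\operatorname{span}\{\mathcal Gu_+,\mathcal Gu_-\}. \tag{19}
$$

At Kerr, the linearization in $(h,\alpha,v)$ is block diagonal. One block is $\mathbb L$, and the other is $-\Box+\lambda_+\mathcal G$ on the complement of $u_\pm$. By Lemma 2(c), the second block has a uniformly bounded inverse in the $H^1$ setting. Elliptic estimates then bound this inverse, and $u_\pm$, by $\mathcal P$ in the higher norms.

The equations are of second order. They define analytic maps from $H^{m+2}_{-1/2}$ to $H^m_{-5/2}$, bounded by $\mathcal P$ on a fixed ball. The contraction principle gives a unique small solution, analytic in $(A_+,A_-,\lambda)$ for $|A|$ and $|\lambda-\lambda_+|$ below a fixed power of $\delta$. Cauchy estimates bound its derivatives of each fixed order by $\mathcal P$.

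Since $(-\Box+\lambda\mathcal G)u_\pm=(\lambda-\lambda_\pm)\mathcal Gu_\pm$, we have

$$
v=O(\mathcal P|A|^3),\qquad h=h_2+O\big(\mathcal P|A|^2(|A|^2+|\lambda-\lambda_+|)\big).
$$

The full scalar equation holds if its pairings with $u_\pm$ vanish. By Eq. (8), these two conditions are

$$
(\lambda-\lambda_\pm)A_\pm\!\int\!\mathcal Gu_\pm^2-2\langle T^{(2)}(\phi_1,u_\pm),h_2\rangle+16b\lambda_+\!\int\!\mathcal G\phi_1^3u_\pm=O\big(\mathcal P|A|^3(|A|^2+|\lambda-\lambda_+|)\big). \tag{20}
$$

The term containing $b$ is $O(\ell^2|A|^3)$. It is negligible, because $KD\asymp\ell^{-6}$.

Equatorial reflection and $\phi\to-\phi$ show that each condition is $A_\pm$ times an analytic function of $\lambda$, $s_+=A_+^2$ and $s_-=A_-^2$. Now use Lemma 3 and $A_N^3\pm A_S^3=2A_\pm(s_\pm+3s_\mp)$. For each sign, either $A_\pm=0$ or

$$
\lambda/\lambda_\pm=1-K\big[(1+o(1))\,s_\pm+(3+o(1))\,s_\mp\big]. \tag{21}
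$$

Here we have restricted to $|A|\le\delta^n$, with $n$ so large that the remainders and their first derivatives in $s_\pm$ are absorbed in the $o(1)$ terms.

The choices $A_-=0$ and $A_+=0$ give the even and odd branches. If both amplitudes are nonzero, the two equations (21) require

$$
\lambda_--\lambda_+=K\lambda_+\big[(2+o(1))\,s_+-(2+o(1))\,s_-\big].
$$

The implicit function theorem gives a curve $s_+(s_-)$ with

$$
\frac{ds_+}{ds_-}=1+o(1),\qquad s_+(0)=s_*=(1+o(1))\,\frac{\lambda_--\lambda_+}{2K\lambda_+}. \tag{22}
$$

By Lemma 2(c), $s_*$ is positive and smaller than any power of $\delta$. The same two symmetries give $\phi_N\pm\phi_S=2A_\pm(1+o(1))$, so $|\phi_N|\ne|\phi_S|$ on this curve. Taking $A_\pm>0$, we have $|\phi_S|\ll|\phi_N|$ once $s_-\gg s_*$.

It remains to remove the gauge terms. The scalar equation now holds, so $T_{\mu\nu}$ is conserved. The divergence of the trace-reversed Eq. (18) gives

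$$
\tfrac12\big(\Box\xi_\nu+R_{\nu\mu}\xi^\mu\big)+\alpha\nabla^\mu\big(W_{\mu\nu}-\tfrac12g_{\mu\nu}\operatorname{tr}W\big)=0,\qquad\xi\in H^{m+1}_{-3/2}.
$$

On Kerr, pairing this equation with $\zeta$ gives $\alpha\langle W,Z\rangle=0$, with no boundary term at this weight. Hence $\alpha=0$, and then $\xi=0$ by Lemma 1. The operator acting on $(\xi,\alpha)$ is thus injective with closed range. This property persists for all metrics near $g_0$, uniformly for $j$ near $1/2$.

Our solutions therefore have $\xi=0$ and $\alpha=0$, and they solve Eq. (6). The weighted estimates improve their falloff to $h,\phi=O(1/r)$ in the usual way. This proves part (ii).

*Entropy.* We first bound the changes in $M$ and $J$. Let $V$ be $\partial_t$ or $\partial_\varphi$, and let $\chi(r)$ rise from 0 at $r=3$ to 1 at $r=4$. The Komar charge is proportional to the integral of $d(\chi\,{*dV})$ over a time slice. This is a flux term in $3\le r\le4$ plus an integral of $\chi R_{\mu\nu}V^\nu$.

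By the field equations, only the Gauss-Bonnet stress contributes to the second term. The charges are thus analytic functionals of the fields, bounded by $\mathcal P$. At order $|A|^2$ the flux term is a bounded linear functional of $h_2\in H^1$, so it is $o(\ell^{-3})|A|^2$ by Lemma 3. After an integration by parts, the second term is $\lesssim\lambda\|\nabla\phi_1^2\|_{L^2(r>3)}$, which is $o(\ell^{-3})|A|^2$ by Lemma 2(b). Hence

$$
|M-1|+|J-j|=o(\ell^{-3})\,(s_++s_-). \tag{23}
$$

On every branch,

$$
\int F\mathcal G=-(1+o(1))\,\frac{D\,(s_++s_-)}{8\lambda_+}.
$$

We integrate Eq. (10) starting from Kerr. To reach the mixed branch, we follow the even branch up to $s_*$ and then the curve (22). The terms $\beta[M-1-\Omega_H(J-j)]$ reproduce the change in $S_{\rm Kerr}(M,J)$ up to an error quadratic in Eq. (23). Therefore

$$
S-S_{\rm Kerr}(M,J)=\frac{D}{32\pi\lambda_+}\int(1+o(1))\,(s_++s_-)\,d\lambda+o(\ell^{-6})\,(s_++s_-)^2 .
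$$

On the even and odd branches, $d\lambda=-(1+o(1))K\lambda_+\,ds_\pm$. On the mixed branch, $d\lambda=-(4+o(1))K\lambda_+\,ds_-$ and $s_++s_-=s_*+(2+o(1))s_-$. In all three cases the result is

$$
S-S_{\rm Kerr}=-(1+o(1))\frac{KD}{64\pi}\big(s_+^2+6s_+s_-+s_-^2\big)=-(1+o(1))\frac{KD}{128\pi}\big(\phi_N^4+\phi_S^4\big).
$$

Inserting $KD=8\pi^2p(1+q)\lambda^{3/2}/(q\Sigma_0)$ and $\lambda=|\eta|/4$ gives Eq. (4).

Finally, by Lemma 2(a) and Eq. (23), the thresholds at the actual $(M,J)$ differ from $\lambda_\pm$ by $o(\ell^{-9})(s_++s_-)$. This is negligible compared with $K\lambda_+(s_++s_-)\asymp\ell^{-12}(s_++s_-)$. Since $s_++3s_-=A_N^2-A_NA_S+A_S^2$, Eq. (21) gives part (iv). The proof of the theorem is complete.

***Conclusions.*** Close to $j=1/2$, spin-induced scalarized BHs of small amplitude have less entropy than Kerr, and the even ones exist where Kerr is still below its threshold. The entropic preference reported in Refs. [5,6] thus does not hold throughout the domain of existence, and the threshold line does not bound that domain in the way found at higher spin. The even and odd families are also not the only ones. At the same distance from threshold, Eqs. (4) and (5) give a BH with hair at one pole half the entropy deficit of the even BH.

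No fixed choice of $F$ avoids these conclusions. Keeping the quartic term in Eq. (20) replaces $K$ by $K+6b$ on the even and odd branches. Reversing the sign would require $-b$ to grow like $(j-\frac12)^{-4}$.

We have not estimated $\delta_0$, and our result does not contradict the numerical solutions at higher spin. Equation (17) suggests how the two regimes join. Its first term is negative in the core of the cloud. At the pole it equals about $-2\sqrt3\,\delta$ in units of $3|\Psi|^2k^4$, while the second term averages to only $p\simeq0.029$. This points to a tricritical spin with $j-\frac12$ of order $10^{-2}$. That estimate is heuristic, since other corrections enter at the same order.

A subcritical branch with an entropy deficit is expected to be dynamically unstable, but we have not proved this. A time evolution at large coupling could test that expectation and identify the end state of the Kerr instability there.
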